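\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newenvironment{Proof}[1][Proof]{\removelastskip\par\medskip
\noindent{\em #1.} \rm}{\penalty-20\null\hfill$\square$\par\medbreak}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\real}{\mathbb{R}}
\newcommand{\ind}{{\bf 1}}

\title{\huge A short proof of the invariance of Poisson measures under random transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Privault's theorem that a random transformation which preserves intensities and satisfies a cyclic vanishing condition maps Poisson measures to Poisson measures. The proof consists of the Mecke formula and two short inductions. The cyclic condition is used once, to show that a certain multiple of $2^n$ is smaller than $2^n$ in absolute value. The argument works under the original hypothesis, which we show to be strictly weaker than the one used in the simplified proof of Breton and Privault.
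\end{abstract}

\section{Introduction}

If a deterministic mapping $\tau : X \to Y$ sends a measure $\sigma$ to a measure $\mu$, then it sends a Poisson random measure with intensity $\sigma$ to one with intensity $\mu$. This can fail when $\tau$ depends on the configuration $\omega$ that it moves. On the circle, for example, a rotation that brings a point of $\omega$ to a prescribed position preserves the Lebesgue measure but not the Poisson law.

Motivated by the random rotations of the Wiener path of \cite{uz}, Privault showed in Theorem~3.3 of \cite{prinv} that the conclusion remains true if every $\tau(\omega,\cdot)$ sends $\sigma$ to $\mu$ and the finite difference gradient $D$ of $\tau$ vanishes along cycles:
\begin{equation}
\label{cyc0}
D_{t_1}\tau(\omega,t_2)\cdots D_{t_k}\tau(\omega,t_1)=0,
\qquad t_1,\ldots,t_k\in X,\quad k\geq 1.
\end{equation}
This covers predictable transformations, as well as transformations acting inside the convex hull of $\omega$. The proof in \cite{prinv} computes all moments of a Poisson-Skorohod integral, rearranges them into a recursion, and concludes by Carleman's criterion and a truncation argument.

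The moment identities were later simplified in \cite{primom} and \cite{df}. The simplest proof of invariance known to us, and the work closest to ours, is that of Breton and Privault, cf.\ Proposition~3.2 and Theorem~5.2 of \cite{bp}. They use factorial moments, expand an iterated gradient of a product by the Leibniz rule, and assume that the terms of this expansion vanish one by one, i.e.
\begin{equation}
\label{strong}
D_{\Theta_1}\tau(\omega,x_1)\cdots D_{\Theta_n}\tau(\omega,x_n)=0
\end{equation}
for all nonempty sets $\Theta_1,\ldots,\Theta_n$ whose union is $\{1,\ldots,n\}$. Taking singletons shows that \eqref{strong} implies \eqref{cyc0}. The converse is false, cf.\ Section~\ref{exs}, so their argument does not give the full theorem. The same example shows that the term-by-term argument for Lemma~7.2 of \cite{prinv} is incomplete: under \eqref{cyc0} the terms can be nonzero, and they have to cancel each other.

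In this paper we prove the theorem under \eqref{cyc0} without using the Leibniz rule. From \cite{bp} we keep the use of factorial moments, the reduction to the vanishing of an $n$-th order difference of a product of $n$ indicators, and the idea of integrating out the variables that are not added to the configuration. The new step is the proof of this vanishing, in Lemma~\ref{key}. By induction, replacing each indicator $U$ by the sign $2U-1$ multiplies the difference, which is an integer, by $2^n$. The result is a sum of $2^n$ signs, two of which cancel by \eqref{cyc0}, so it must be zero. After that we only integrate nonnegative functions. No Skorohod integral, integrability estimate or truncation is needed, even when $\sigma(X)=\infty$.

Lemma~\ref{key} was suggested by the theory of Boolean networks, where the absence of cycles in all local interaction graphs forces a unique fixed point, cf.\ Shih and Dong \cite{sd}. The idea that a minimal counterexample has a rigid parity structure is found in Richard \cite{richard} and in Bosshard and G\"artner \cite{bg}. Gao, G\"artner and Lamperski used it in Theorem~7 of \cite{ggl} for orientations of the cube, under an acyclicity condition that corresponds to \eqref{cyc0}. None of these results is used below.

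We proceed as follows. Section~\ref{sp} fixes the notation. In Section~\ref{mr} we deduce the invariance theorem from one integral identity, which is proved in Section~\ref{ml}. These three sections contain the whole proof. Section~\ref{exs} compares \eqref{cyc0} with \eqref{strong}. The appendix deals with hypotheses that hold only almost everywhere, and recovers the companion result of \cite{prinv} on Skorohod integrals.

\section{Poisson measures and finite differences}
\label{sp}

We work in the setting of \cite{prinv}. Thus $X$ is a $\sigma$-compact metric space with a $\sigma$-finite diffuse Borel measure $\sigma$, and $\Omega^X$ is the space of countable, locally finite subsets $\omega$ of $X$, identified with the point measures $\sum_{x\in\omega}\epsilon_x$. The Poisson measure with intensity $\sigma$ on $\Omega^X$ is denoted by $\pi_\sigma$, and $E_\sigma$ is the corresponding expectation.

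The target $(Y,\mu)$ can be any $\sigma$-finite measure space. A random point measure on $Y$ has the Poisson law $\pi_\mu$ when its values on any disjoint sets $C_1,\ldots,C_p$ of finite measure are independent Poisson variables with means $\mu(C_1),\ldots,\mu(C_p)$.

Given $x_1,\ldots,x_n\in X$ we write
$$
[n]=\{1,\ldots,n\},
\qquad
x_S=\{x_i \ : \ i\in S\},\quad S\subset[n].
$$
Our only probabilistic tool is the multivariate Mecke formula, cf.\ Theorem~4.4 of \cite{lp}. It states that for all measurable $G:\Omega^X\times X^n\to[0,\infty]$,
\begin{equation}
\label{mecke}
E_\sigma\Bigg[\sum_{\substack{x_1,\ldots,x_n\in\omega\\ \text{distinct}}}G(\omega,x_1,\ldots,x_n)\Bigg]
=
E_\sigma\left[\int_{X^n}G(\omega\cup x_{[n]},x_1,\ldots,x_n)\,d\sigma^{\otimes n}\right].
\end{equation}

The finite difference gradient of $F:\Omega^X\to\real$ is
$$
D_xF(\omega)=F(\omega\cup\{x\})-F(\omega),\qquad x\in X.
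$$
The operators $D_x$ commute and vanish on constants. Letting $D_S=\prod_{i\in S}D_{x_i}$, we have
\begin{equation}
\label{alt}
D_{[n]}F(\omega)=\sum_{S\subset[n]}(-1)^{n-|S|}F(\omega\cup x_S),
\end{equation}
whether or not the points $x_i$ are distinct or belong to $\omega$.

Since $Y$ has no algebraic structure, Condition~\eqref{cyc0} is read as in \cite{prinv}, by asking that one of its factors vanish.

\begin{definition}
A mapping $\tau:\Omega^X\times X\to Y$ satisfies the cyclic condition if for all $\omega\in\Omega^X$, $k\geq1$ and $t_1,\ldots,t_k\in X$ we have, with $t_{k+1}=t_1$,
\begin{equation}
\label{cyc}
\tau(\omega\cup\{t_l\},t_{l+1})=\tau(\omega,t_{l+1})
\quad\text{for at least one } l\in[k].
\end{equation}
\end{definition}

\section{Main results}
\label{mr}

Let $\tau:\Omega^X\times X\to Y$ be measurable, and let
$$
\tau_*\omega=\sum_{x\in\omega}\epsilon_{\tau(\omega,x)},\qquad \omega\in\Omega^X,
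$$
be the transformed configuration. We say that $\tau$ maps $\sigma$ to $\mu$ if
\begin{equation}
\label{pres}
\int_X\ind_B(\tau(\omega,x))\,\sigma(dx)=\mu(B)
\end{equation}
for all $\omega\in\Omega^X$ and all measurable $B\subset Y$. The next proposition, proved in Section~\ref{ml}, extends \eqref{pres} to $n$ points which are themselves added to the configuration.

\begin{prop}
\label{ident}
Assume that $\tau$ maps $\sigma$ to $\mu$ and satisfies the cyclic condition. Then for all $\omega\in\Omega^X$, $n\geq1$ and $B_1,\ldots,B_n\subset Y$ of finite measure,
\begin{equation}
\label{id}
\int_{X^n}\prod_{i=1}^n\ind_{B_i}\big(\tau(\omega\cup x_{[n]},x_i)\big)\,d\sigma^{\otimes n}
=\mu(B_1)\cdots\mu(B_n).
\end{equation}
\end{prop}

From this we obtain Theorem~3.3 of \cite{prinv}.

\begin{theorem}
\label{main}
Let $\tau:\Omega^X\times X\to Y$ be a measurable mapping that maps $\sigma$ to $\mu$ and satisfies the cyclic condition. Then $\tau_*\pi_\sigma=\pi_\mu$.
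\end{theorem}

\begin{Proof}
Let $C_1,\ldots,C_p\subset Y$ be disjoint sets of finite measure, and let $N_l=(\tau_*\omega)(C_l)$. Given $n_1,\ldots,n_p\geq0$ with sum $n\geq1$, let $B_1,\ldots,B_n$ be a list in which $C_l$ is repeated $n_l$ times. By \eqref{mecke} and \eqref{id},
\begin{align*}
E_\sigma\Bigg[\prod_{l=1}^pN_l(N_l-1)\cdots(N_l-n_l+1)\Bigg]
&=E_\sigma\Bigg[\sum_{\substack{x_1,\ldots,x_n\in\omega\\ \text{distinct}}}\ \prod_{i=1}^n\ind_{B_i}(\tau(\omega,x_i))\Bigg]\\
&=\prod_{l=1}^p\mu(C_l)^{n_l}.
\end{align*}
In particular each $N_l$ is a.s.\ finite. Multiplying by $\prod_l s_l^{n_l}/n_l!$ and summing over all $n_1,\ldots,n_p\geq 0$ gives
$$
E_\sigma\Bigg[\prod_{l=1}^p(1+s_l)^{N_l}\Bigg]=\prod_{l=1}^pe^{s_l\mu(C_l)},
\qquad s_1,\ldots,s_p\geq0.
$$
Hence the generating function of $(N_1,\ldots,N_p)$ is entire. It agrees on $[1,\infty)^p$, and therefore everywhere, with that of independent Poisson variables with means $\mu(C_1),\ldots,\mu(C_p)$.
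\end{Proof}

The other main result of \cite{prinv}, its Corollary~3.2, concerns the Skorohod integral
$$
\delta_\sigma(u)=\sum_{x\in\omega}u(\omega\setminus\{x\},x)-\int_Xu(\omega,x)\,\sigma(dx)
$$
of a process $u\in L^1(\pi_\sigma\otimes\sigma)$. In \cite{prinv} it is a step towards the theorem. Here it is a by-product, proved in the appendix, and it needs no integrability condition on the gradients of $u$.

\begin{corollary}
\label{sko}
Let $h\in L^1_\mu(Y)$ and let $u:\Omega^X\times X\to\real$ be measurable. Assume that, for $\pi_\sigma$-a.e.\ $\omega$,
\begin{equation}
\label{equi}
\sigma(\{u(\omega,\cdot)\in B\})=\mu(\{h\in B\})
\quad\text{for all Borel sets } B\subset\real\setminus\{0\},
\end{equation}
and that $D_{t_1}u(\omega,t_2)\cdots D_{t_k}u(\omega,t_1)=0$, $\pi_\sigma\otimes\sigma^{\otimes k}$-a.e., for all $k\geq2$. Then the law of $\delta_\sigma(u)$ under $\pi_\sigma$ is that of the compensated Poisson integral $\delta_\mu(h)$ under $\pi_\mu$.
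\end{corollary}

In \cite{prinv} the function $h$ is also bounded, and $u=Rh$ for a random isometry $R$. The isometry property is used there in the signed form $\int_Xu^p\,d\sigma=\int_Yh^p\,d\mu$, $p=1,2,\ldots$, and this is how it must be read, as $R=-I$ shows. These identities imply \eqref{equi}. Indeed, the images of $u^2\,d\sigma$ by $u$ and of $h^2\,d\mu$ by $h$ have the same moments, and the latter is a finite measure with compact support, so they coincide.

\section{Examples}
\label{exs}

The hypotheses of Theorem~\ref{main} are those of \cite{prinv}, and we refer to Section~4 of that paper for the predictable and convex hull examples. Here we construct a transformation that satisfies the cyclic condition but not \eqref{strong}. This section is not needed for the proofs.

Let $X=Y$ be the union of the segments $A_i=\{i\}\times[-1,1]$, $i=1,2,3$, with $\sigma=\mu$ the length measure. Let $z_i(\omega)=\ind_{\{\omega\cap A_i\neq\emptyset\}}$, and set
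$$
f_1=z_2z_3,\qquad f_2=z_1(1-z_3),\qquad f_3=(1-z_1)(1-z_2).
$$
The transformation
$$
\tau(\omega,(i,s))=\big(i,(-1)^{f_i(\omega)}s\big)
$$
reflects $A_i$ when $f_i(\omega)=1$, so it maps $\sigma$ to $\mu$.

Given $\omega$, draw an arc $i\to j$ when $z_i=z_j=0$ and switching $z_i$ to $1$ changes $f_j$. Adding a point to an occupied segment does not change $\tau$, so a failure of \eqref{cyc} would produce a closed walk along these arcs. The complete list of arcs is
$$
\begin{array}{c|c|c|c|c}
(z_1,z_2,z_3) & (0,0,0) & (1,0,0) & (0,1,0) & (0,0,1)\\ \hline
\text{arcs} & 1\to2,\ \ 1\to3,\ \ 2\to3 & 3\to2 & 3\to1 & 2\to1
\end{array}
$$
and it contains no closed walk. Hence $\tau$ satisfies the cyclic condition.

In \cite{bp}, Condition~\eqref{strong} is understood after composing each factor with an arbitrary bounded measurable function. Take $u(\omega,x)=g(\tau(\omega,x))$ with $g(i,s)=\ind_{\{s<0\}}$, and choose $x_i\in\{i\}\times(0,1]$, so that $u(\omega,x_i)=f_i(\omega)$. At $\omega=\emptyset$, which has positive probability, we find
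$$
\big(D_{x_2}D_{x_3}u(\omega,x_1)\big)\big(D_{x_1}u(\omega,x_2)\big)\big(D_{x_1}u(\omega,x_3)\big)=1\cdot1\cdot(-1)\neq0.
$$
Thus \eqref{strong} fails for $\Theta_1=\{2,3\}$ and $\Theta_2=\Theta_3=\{1\}$. This product is also one of the terms with overlapping sets $\Theta_i$ that are left out in the proof of Lemma~7.2 of \cite{prinv}.

\section{Proof of the moment identity}
\label{ml}

The following lemma is the only place where the cyclic condition is used.

\begin{lemma}
\label{key}
Assume that $\tau$ satisfies the cyclic condition. Let $n\geq1$, $x_1,\ldots,x_n\in X$, $B_1,\ldots,B_n\subset Y$, and $U_i(\omega)=\ind_{B_i}(\tau(\omega,x_i))$. Then
$$
D_{[n]}(U_1\cdots U_n)(\omega)=0,\qquad\omega\in\Omega^X.
$$
\end{lemma}

\begin{Proof}
We use strong induction on $n\geq1$. For every proper subset $I$ of $[n]$ we have
$$
D_{[n]}\prod_{i\in I}U_i=D_{[n]\setminus I}\,D_I\prod_{i\in I}U_i=0,
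$$
by the induction hypothesis if $I\neq\emptyset$, and because the product is constant if $I=\emptyset$. Expanding $V=\prod_{i=1}^n(2U_i-1)$ and using \eqref{alt}, we get
\begin{equation}
\label{signs}
2^nD_{[n]}(U_1\cdots U_n)(\omega)=D_{[n]}V(\omega)=\sum_{S\subset[n]}(-1)^{n-|S|}V(\omega\cup x_S).
\end{equation}

Fix $\omega$. There is an index $j\in[n]$ such that
$$
\tau(\omega\cup\{x_j\},x_i)=\tau(\omega,x_i)\quad\text{for all } i\in[n].
$$
Otherwise every $j$ would have a successor $i$ for which this equality fails, and following successors until an index repeats would give a cycle violating \eqref{cyc}.

Consequently the terms $S=\emptyset$ and $S=\{j\}$ cancel in \eqref{signs}. All $2^n$ terms are equal to $\pm1$, so the sum is at most $2^n-2$ in absolute value. The left-hand side of \eqref{signs} is an integer multiple of $2^n$, hence it is zero.
\end{Proof}

\begin{Proof}[Proof of Proposition~\ref{ident}]
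Fix $\omega$. We again use strong induction on $n\geq1$. Let $m=\mu(B_1)\cdots\mu(B_n)$ and
$$
P_S(x_1,\ldots,x_n)=\prod_{i=1}^n\ind_{B_i}\big(\tau(\omega\cup x_S,x_i)\big),\qquad S\subset[n].
$$
We have to show that $P_{[n]}$ has integral $m$.

If $S\neq[n]$, then $P_S$ has integral $m$. Indeed, the configuration $\omega\cup x_S$ does not involve the variables $x_i$, $i\notin S$. By Tonelli's theorem and \eqref{pres} we can integrate them first, and each of them contributes a factor $\mu(B_i)$. If $S\neq\emptyset$, the remaining integral equals $\prod_{i\in S}\mu(B_i)$ by the induction hypothesis.

By \eqref{alt}, Lemma~\ref{key} reads
$$
\sum_{|S|\text{ even}}P_S=\sum_{|S|\text{ odd}}P_S.
$$
Each side is a sum of $2^{n-1}$ nonnegative functions, and all these functions, except possibly $P_{[n]}$, have integral $m<\infty$. Therefore so does $P_{[n]}$.
\end{Proof}

The proof of Theorem~\ref{main} is now complete.

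\section{Appendix}

We first check that the proof tolerates exceptional null sets, and then deduce Corollary~\ref{sko}.

\begin{prop}
\label{ae}
Let $\tau:\Omega^X\times X\to Y$ be measurable, and let $\mu$ be a $\sigma$-finite measure on a measurable subset $Y_0$ of $Y$. Assume that for $\pi_\sigma$-a.e.\ $\omega$, Relation~\eqref{pres} holds for all measurable $B\subset Y_0$, and that \eqref{cyc} holds $\pi_\sigma\otimes\sigma^{\otimes k}$-a.e.\ for all $k\geq1$. Then under $\pi_\sigma$ the restriction of $\tau_*\omega$ to $Y_0$ has the law $\pi_\mu$.
\end{prop}

\begin{Proof}
Apply \eqref{mecke} with $G$ the indicator of a $\pi_\sigma$-null set of configurations. This shows that $\omega\cup x_S$ avoids that set for almost all $(\omega,x_1,\ldots,x_n)$. Hence, by Fubini's theorem, for almost all $(\omega,x_1,\ldots,x_n)$ and every $S\subset[n]$:
\begin{itemize}
\item[a)] Relation~\eqref{pres} holds at $\omega\cup x_S$ for all measurable $B\subset Y_0$;
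\item[b)] Condition~\eqref{cyc} holds at $\omega\cup x_S$ for every tuple $(x_{j_1},\ldots,x_{j_k})$ with distinct indices in $[n]\setminus S$.
\end{itemize}
The induction in Lemma~\ref{key}, started at $(\omega,x_1,\ldots,x_n)$, only uses the instances of \eqref{cyc} listed in b). For $B_1,\ldots,B_n\subset Y_0$, the induction in Proposition~\ref{ident} only uses a) and the conclusion of the lemma, both under an integral sign. Thus \eqref{id} holds for $\pi_\sigma$-a.e.\ $\omega$, and the proof of Theorem~\ref{main} applies to subsets of $Y_0$.
\end{Proof}

\begin{Proof}[Proof of Corollary~\ref{sko}]
Define $\tau(\omega,x)=u(\omega\setminus\{x\},x)\in\real$. Let $\nu$ be the restriction to $\real\setminus\{0\}$ of the image of $\mu$ by $h$, which is $\sigma$-finite because $h$ is integrable. Since $\sigma$ is diffuse we have $\tau(\omega,\cdot)=u(\omega,\cdot)$, $\sigma$-a.e., so \eqref{equi} gives \eqref{pres} for $\nu$ on $\real\setminus\{0\}$.

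Condition~\eqref{cyc} holds for $k=1$ by construction. For $k\geq2$ it holds almost everywhere, since it reduces to the assumption on $u$ when $t_1,\ldots,t_k$ are distinct and lie outside $\omega$. By Proposition~\ref{ae}, the restriction of $\tau_*\omega$ to $\real\setminus\{0\}$ has the law $\pi_\nu$. Finally,
$$
\delta_\sigma(u)=\int_{\real\setminus\{0\}}y\,\big((\tau_*\omega)(dy)-\nu(dy)\big)\qquad\text{a.s.},
$$
so $\delta_\sigma(u)$ has the characteristic function
$$
\lambda\mapsto\exp\int_{\real\setminus\{0\}}(e^{i\lambda y}-1-i\lambda y)\,\nu(dy)
=\exp\int_Y(e^{i\lambda h}-1-i\lambda h)\,d\mu,
$$
which is that of $\delta_\mu(h)$.
\end{Proof}

\end{document}
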